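\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pair}[2]{\left\langle #1,\, #2\right\rangle}

\title{Polynomial functions on Young diagrams\\
from orderings of bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textbf{Abstract.}
Do\l\k{e}ga and \'Sniady found a combinatorial condition on a linear
combination of bipartite graphs which ensures that its number of embeddings
into a generalized Young diagram is a polynomial function of the diagram. We
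give a short, self-contained proof of their theorem. Counting orderings of the
vertices turns their three derivatives of graphs into three commutators, and
the theorem follows by solving one linear differential equation. We also show
that the first equation of their condition does not imply the others, which
disproves a conjecture of theirs.

\medskip
\textbf{R\'esum\'e.}
Do\l\k{e}ga et \'Sniady ont trouv\'e une condition combinatoire sur une
combinaison lin\'eaire de graphes bipartis qui assure que son nombre de
plongements dans un diagramme de Young g\'en\'eralis\'e est une fonction
polynomiale du diagramme. Nous en donnons une preuve courte et autonome. En
comptant des ordres sur les sommets, on transforme leurs trois d\'eriv\'ees de
graphes en trois commutateurs, et il reste \`a r\'esoudre une \'equation
diff\'erentielle lin\'eaire. Nous montrons aussi que la premi\`ere \'equation
de leur condition n'entra\^{\i}ne pas les autres, ce qui r\'efute une de leurs
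conjectures.
\end{quote}

\section{Introduction}

\subsection{Polynomial functions and embeddings of graphs}

The normalized characters of the symmetric groups, viewed as functions of a
Young diagram $\lambda$, belong to the algebra of \emph{polynomial functions}
of \citet{KO94}. This algebra has a very concrete family of generators
$S_2,S_3,\dots$, obtained by integrating the powers of the content over
$\lambda$ \citep*{DFS10}.

A bipartite graph $G$ gives another function of $\lambda$, the number
$N_G(\lambda)$ of ways of sending white vertices to columns and black vertices
to rows so that each edge lands on a box of $\lambda$. Normalized characters
and zonal characters are explicit linear combinations of such numbers
\citep{FS11a,FS11b}. A single $N_G$, however, is usually not a polynomial
function, and one would like to recognize the combinations which are.

\subsection{The criterion of Do\l\k{e}ga and \'Sniady}

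\citet{DS11} introduced three operations on bipartite graphs: $\partial_z$
decorates an edge, while $\partial_x$ and $\partial_y$ glue a neighboring edge
to the decorated one. Their main theorem states that $N_\G$ is a polynomial
function whenever the linear combination of graphs $\G$ satisfies
\begin{equation}
\label{eq:assumption}
\partial_x^k\,\partial_z\G=(-\partial_y)^k\,\partial_z\G
\qquad\text{for all } k\geq 1.
\end{equation}

Their proof first builds a differential calculus of G\^ateaux type on the space
of generalized Young diagrams. It then computes derivatives of $N_G$ (their
Lemma 5.2), shows by induction that the coefficients of the derivative of
$N_\G$ are polynomial functions (their Lemma 5.3), and concludes by dilating a
piecewise affine diagram. Both lemmas are described there as technical; the
proof of the first is omitted and that of the second is outlined. We are not
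aware of a published full version, or of any other proof.

\subsection{The main result}

We give a complete proof of this criterion, for all generalized Young diagrams
(Theorem \ref{theo:main}). To a graph we attach a linear form on words in two
letters $X,Y$, which counts orderings of the vertices. The number
$N_G(\lambda)$ is the value of this form on the solution of a linear
differential equation along the boundary of $\lambda$. Condition
\eqref{eq:assumption} supplies the commutation relations which allow this
equation to be solved by an exponential, and the exponent is linear in
$S_2,S_3,\dots$.

The diagram stays fixed throughout. Hence we need no calculus on the space of
diagrams, no induction on coefficients and no approximation by regular
diagrams. The polynomial comes out in closed form.

\subsection{Related work}

The proof does not rely on any cited result, but several of its ingredients are
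borrowed. Cutting a volume into pieces indexed by linear extensions is
classical \citep{Stanley86}. The series in Section \ref{sec:integrals} is the
series of iterated integrals, or signature, of \citet{Chen57}. Lemma
\ref{lem:commutators} is a finite counterpart of Lemma 5.2 of \citet{DS11},
which suggested it.

\citet*{AFNT15} expressed $N_G$ through quasi-symmetric functions, and
\citet{Feray15} described the linear relations between the quasi-symmetric
functions of graphs. Our closed formula \eqref{eq:formula} has two relatives.
For a function already known to be polynomial, \citet{DFS10} read its expansion
in the $S_k$ from its values on multirectangular diagrams. \citet*{BNQ14}
identified certain coefficients of the logarithm of the signature of a closed
plane curve with moments of its winding number.

\subsection{Contents of this article}

Section \ref{sec:preliminaries} contains the definitions. Sections
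\ref{sec:integrals} and \ref{sec:derivatives} contain one lemma each, and the
theorem is deduced in Section \ref{sec:proof}. Section \ref{sec:applications},
which is not needed for the proof, gives an example and a counterexample to
Conjecture 4.1 of \citet{DS11}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Generalized Young diagrams and polynomial functions}

A \emph{generalized Young diagram} $\lambda$ is given by a $1$-Lipschitz
function $\omega:\R\to\R_+$ with $\omega(z)=|z|$ for large $|z|$. In the French
convention it is the region
\[ \lambda=\{(a,b)\in\R_+^2 : a+b<\omega(a-b)\}. \]
Its \emph{profile} is the curve $a+b=\omega(a-b)$. This curve has area zero, so
it does not matter whether we include it in $\lambda$. It is parametrized by
\[ x(z)=\frac{\omega(z)+z}{2},\qquad y(z)=\frac{\omega(z)-z}{2}. \]
Both functions are Lipschitz, $x$ is nondecreasing, $y$ is nonincreasing, and
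$-y'=1-x'$ almost everywhere.

A \emph{polynomial function} is a polynomial in the functionals
\begin{equation}
\label{eq:S}
S_k(\lambda)=(k-1)\iint_\lambda (a-b)^{k-2}\,da\,db
=(k-1)\int_\R z^{k-2}\,\frac{\omega(z)-|z|}{2}\,dz,\qquad k\geq 2.
\end{equation}

\subsection{Bipartite graphs and their colorings}

A \emph{bipartite graph} $G$ has a finite vertex set $V=V_1\sqcup V_2$, split
into white and black vertices, and a set of edges $E\subseteq V_1\times V_2$.
Graphs are taken up to color-preserving isomorphism. We define $N_G(\lambda)$
as the volume of the set of \emph{compatible colorings}
\[ \big\{h\in\R_+^V : (h(w),h(b))\in\lambda \text{ for all } (w,b)\in E\big\}. \]
So that this volume is finite, graphs have no isolated vertices. For an
ordinary Young diagram we recover the number from the Introduction. All
notation for graphs is extended linearly to finite linear combinations.

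\subsection{Orderings and words}

An \emph{ordering} of $G$ is a list of all its vertices, without repetition, in
which every white vertex comes before all its neighbors. Its \emph{word} is
obtained by writing $X$ for each white vertex and $Y$ for each black one. We
put
\[ \pair{G}{u}=\text{the number of orderings of $G$ whose word is $u$}. \]
This extends to a linear form on the algebra $\R\langle X,Y\rangle$ of
noncommutative polynomials. It also extends to formal series, since only words
of length $|V|$ contribute. We write $\ad_P Q=[P,Q]=PQ-QP$.

\section{Iterated integrals along the profile}
\label{sec:integrals}

Fix $\lambda$, and any $L>0$ such that $\omega(z)=|z|$ for $|z|\geq L$. Put
\[
A(z)=x'(z)\,X+\big(1-x'(z)\big)\,Y,\qquad
W=1+\sum_{n\geq 1}\ \int\limits_{-L<z_1<\dots<z_n<L}
A(z_1)\cdots A(z_n)\,dz_1\cdots dz_n.
\]

\begin{lemma}
\label{lem:integrals}
For every bipartite graph $G$ we have $N_G(\lambda)=\pair{G}{W}$.
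\end{lemma}

\begin{proof}
Since $\lambda\subseteq[0,L]^2$, all compatible colorings lie in $[0,L]^V$. The
functions $x$ and $y$ are monotone Lipschitz maps of $[-L,L]$ onto $[0,L]$, so
we may change variables by $h(w)=x(z_w)$ for white $w$ and $h(b)=y(z_b)$ for
black $b$.

The point $(x(s),y(t))$ lies weakly to the left of the profile point
$(x(t),y(t))$ if $s<t$, and weakly to its right otherwise. So, unless it lies
on the profile, it belongs to $\lambda$ if and only if $s<t$. The colorings
which put some edge on the profile have volume zero, hence
\[
N_G(\lambda)=\int \prod_{w\in V_1}x'(z_w)\,dz_w
\prod_{b\in V_2}\big(1-x'(z_b)\big)\,dz_b,
\]
where we integrate over all $(z_v)\in[-L,L]^V$ with $z_w<z_b$ for each edge
$(w,b)$. Split this domain according to the relative order of the numbers
$z_v$; ties have measure zero. The pieces are indexed by the orderings of $G$,
and an ordering with word $u$ contributes the coefficient of $u$ in $W$.
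\end{proof}

\section{Derivatives on bipartite graphs as commutators}
\label{sec:derivatives}

We recall the operations of \citet{DS11}. A \emph{decorated graph} is a
bipartite graph with one distinguished edge, and
$\partial_zG=\sum_{e\in E}(G,e)$. Let $H$ be a graph with decorated edge
$(w,b)$. Then:
\begin{itemize}
\item $\partial_xH$ is the sum, over the neighbors $w'\neq w$ of $b$, of the
graphs obtained by merging $w'$ with $w$;
\item $\partial_yH$ is the sum, over the neighbors $b'\neq b$ of $w$, of the
graphs obtained by merging $b'$ with $b$.
\end{itemize}
After merging, parallel edges are identified and $(w,b)$ stays decorated.

In an \emph{ordering of the decorated graph} $H$ we require in addition that
$w$ be followed immediately by $b$. In its word we record this pair by a single
new letter $Z$. For words $u,v$ in $X,Y$, let $\pair{H}{uZv}$ be the number of
such orderings with word $uZv$; again we extend by linearity.

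\begin{lemma}
\label{lem:commutators}
For every bipartite graph $G$, decorated graph $H$ and words $u,v$ in $X,Y$,
\begin{align}
\pair{\partial_zG}{uZv}&=\pair{G}{u\,[X,Y]\,v},\label{eq:dz}\\
\pair{\partial_xH}{uZv}&=\pair{H}{u\,[X,Z]\,v},\label{eq:dx}\\
\pair{-\partial_yH}{uZv}&=\pair{H}{u\,[Y,Z]\,v}.\label{eq:dy}
\end{align}
\end{lemma}

\begin{proof}
An ordering remains an ordering when a white vertex is moved earlier. So
exchanging two consecutive vertices injects the orderings of $G$ with word
$uYXv$ into those with word $uXYv$. An ordering is missed exactly when these
two vertices form an edge $e$, that is, when it is an ordering of some $(G,e)$
with word $uZv$. This proves \eqref{eq:dz}.

In the same way, moving a white vertex in front of the decorated pair $wb$
injects the orderings of $H$ with word $uZXv$ into those with word $uXZv$. An
ordering $\cdots w'wb\cdots$ is missed exactly when $w'$ is a neighbor of $b$.
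Fix such a $w'$. As $w'$ and $w$ are consecutive, a black vertex comes after
one of them if and only if it comes after both. Hence merging $w'$ with $w$ is
a bijection from these orderings to the orderings of the merged graph with word
$uZv$. Summing over $w'$ proves \eqref{eq:dx}.

Finally, exchange the two colors and read all lists backwards. This turns
$\partial_x$ into $\partial_y$ and $XZ-ZX$ into $ZY-YZ$, so \eqref{eq:dx}
becomes \eqref{eq:dy}.
\end{proof}

\section{Combinations of graphs which give polynomial functions}
\label{sec:proof}

\subsection{The main result}

For $k\geq0$ let $C_k=\ad_X^k[X,Y]$, a homogeneous element of degree $k+2$.

\begin{theorem}
\label{theo:main}
If a linear combination $\G$ of bipartite graphs satisfies
\eqref{eq:assumption}, then for every generalized Young diagram $\lambda$
\begin{equation}
\label{eq:formula}
N_\G(\lambda)=\pair{\G}{\exp\Bigg(\sum_{k\geq0}
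\frac{S_{k+2}(\lambda)}{(k+1)!}\,C_k\Bigg)}.
\end{equation}
In particular, $N_\G$ is a polynomial function.
\end{theorem}

The last assertion is Theorem 5.1 of \citet{DS11}. It follows from
\eqref{eq:formula} because $\pair{\G}{\cdot}$ vanishes on long words, so only
finitely many terms of the exponential contribute.

\subsection{A commuting family}

Applying \eqref{eq:dx} or \eqref{eq:dy} $k$ times, and then \eqref{eq:dz}, we
get
\[
\pair{\partial_x^k\partial_z\G}{uZv}=\pair{\G}{u\,\big(\ad_X^k[X,Y]\big)\,v},
\qquad
\pair{(-\partial_y)^k\partial_z\G}{uZv}=\pair{\G}{u\,\big(\ad_Y^k[X,Y]\big)\,v}.
\]
By \eqref{eq:assumption} these two numbers are equal for all words $u,v$. Let
$m$ be the largest number of vertices of a graph in $\G$. The form
$\pair{\G}{\cdot}$ is then well defined on the quotient algebra $\B$ of
$\R\langle X,Y\rangle$ by the relations
\[
\ad_X^k[X,Y]=\ad_Y^k[X,Y]\quad(k\geq1),\qquad
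u=0\quad\text{for all words $u$ longer than $m$}.
\]
From now on we compute in $\B$. This algebra is finite-dimensional, and all the
series below are finite sums in it. Put $T(z)=e^{zY}(X-Y)\,e^{-zY}$. Since
$\ad_Y(X-Y)=-[X,Y]$,
\begin{equation}
\label{eq:T}
T(z)=e^{z\ad_Y}(X-Y)=X-Y-\sum_{k\geq0}\frac{z^{k+1}}{(k+1)!}\,C_k.
\end{equation}

\begin{lemma}
\label{lem:commute}
The elements $T(z)$, $z\in\R$, commute with each other.
\end{lemma}

\begin{proof}
In $\B$ we have $[X,C_k]=C_{k+1}=[Y,C_k]$, so $T(0)=X-Y$ commutes with every
$C_k$. By \eqref{eq:T} it commutes with $T(t-s)$. Conjugating by $e^{sY}$ shows
that $T(s)$ commutes with $T(t)$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{theo:main}]
We compute $W$ in $\B$ by variation of constants. For $z\in[-L,L]$ let
\[
U(z)=\int_{-L}^z x'(s)\,T(s)\,ds,\qquad F(z)=e^{LY}e^{U(z)}e^{zY}.
\]
The function $F$ is Lipschitz and $F(-L)=1$. By Lemma \ref{lem:commute}, $U$
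commutes with $U'$, so $(e^U)'=e^UU'$. Since $T(z)\,e^{zY}=e^{zY}(X-Y)$, we
have almost everywhere
\[ F'(z)=F(z)\,\big(x'(z)(X-Y)+Y\big)=F(z)\,A(z). \]
Thus $F(z)=1+\int_{-L}^zF(s)A(s)\,ds$. Substitute this equation into itself $m$
times. The remainder contains $m+1$ factors $A$ and vanishes, which leaves
$F(L)=W$.

To find $U(L)$, write $x(z)=\max(z,0)+\frac12(\omega(z)-|z|)$. The second
summand vanishes at $\pm L$. Integrating it by parts, and using \eqref{eq:T}
and \eqref{eq:S}, we get
\[
U(L)-\int_0^LT(z)\,dz
=-\int_{-L}^L\frac{\omega(z)-|z|}{2}\,T'(z)\,dz
=\sum_{k\geq0}\frac{S_{k+2}(\lambda)}{(k+1)!}\,C_k.
\]
Lemma \ref{lem:integrals} now gives, for all sufficiently large $L$,
\[
N_\G(\lambda)=\pair{\G}{e^{LY}\exp\Bigg(\int_0^LT(z)\,dz+
\sum_{k\geq0}\frac{S_{k+2}(\lambda)}{(k+1)!}\,C_k\Bigg)e^{LY}}.
\]
The right-hand side is a polynomial in $L$, and the left-hand side does not
depend on $L$. So the equality holds also for $L=0$, where it is
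\eqref{eq:formula}.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Small examples}

To name a graph we number its black vertices and list the neighborhoods of its
white vertices. A decorated edge is underlined. Thus $(1,1)$ and $(12)$ are the
paths with two edges whose centers are black and white, respectively.

For $\G=(1,1)-(12)$, both sides of \eqref{eq:assumption} equal
$2\,(\underline1)$ if $k=1$ and vanish if $k\geq2$. Only $C_1=XXY-2XYX+YXX$
contributes to \eqref{eq:formula}, and $\pair{\G}{C_1}=2$. Hence $N_\G=S_3$.

Squares give a quick way to see that a function is \emph{not} polynomial. On
the square of side $t$, the functional $S_k$ is a multiple of $t^k$, and it
vanishes for odd $k$ by symmetry. So every polynomial function restricts to an
even polynomial in $t$, whereas $N_G$ restricts to $t^{|V|}$.

This explains why edges must be elements of $V_1\times V_2$, without
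multiplicities. If a double edge $D$ were allowed and counted twice in the
derivatives, then $2\,(1,1)-D$ would satisfy \eqref{eq:assumption}, although
its value on a square is $2t^3-t^2$.

\subsection{The first equation does not imply the others}

\citet[Conjecture 4.1]{DS11} conjectured that the case $k=1$ of
\eqref{eq:assumption} implies all the other cases. This fails for graphs with
five vertices.

\begin{proposition}
The linear combination
\[
\G=24\,(1,12,12)-6\,(1,12,2)-8\,(12,12,12)-12\,(1,123)-3\,(1,1,1,1)+2\,(1234)
\]
satisfies \eqref{eq:assumption} for $k=1$ but not for $k=3$, and $N_\G$ is not
a polynomial function.
\end{proposition}

\begin{proof}
Put
\[
H_1=(\underline{1}2,12),\quad H_2=(1,\underline{1}2),\quad
H_3=(1,1\underline{2}),\quad H_4=(\underline{1},1,1),\quad
H_5=(\underline{1}23).
\]
The terms of $\partial_x\partial_zG$ (respectively, $\partial_y\partial_zG$)
correspond to ordered pairs of distinct edges with a common black
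(respectively, white) vertex. Listing them gives the following table.
\[
\begin{array}{c|r|c|c}
G&\text{coefficient}&\partial_x\partial_zG&\partial_y\partial_zG\\ \hline
(1,12,12)&24&4H_1+2H_2+2H_3&4H_4\\
(1,12,2)&-6&4H_3&2H_4\\
(12,12,12)&-8&12H_1&6H_4\\
(1,123)&-12&2H_5&4H_2+2H_3\\
(1,1,1,1)&-3&12H_4&0\\
(1234)&2&0&12H_5
\end{array}
\]
The coefficients of $H_1,\dots,H_5$ in $(\partial_x+\partial_y)\partial_z\G$
are therefore
\[ 96-96,\qquad 48-48,\qquad 48-24-24,\qquad 96-12-48-36,\qquad -24+24, \]
and all of them vanish. Three mergers of vertices of one color require four
vertices of that color, so only the last two graphs contribute for $k=3$:
\[ (\partial_x^3+\partial_y^3)\,\partial_z\G=4!\,(-3+2)\,(\underline1)\neq0. \]
Finally, the coefficients of $\G$ add up to $-3$. So $N_\G$ equals $-3t^5$ on
the square of side $t$, which is not an even polynomial.
\end{proof}

\begin{thebibliography}{99}

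\bibitem[Aval et~al.(2015)Aval, F\'eray, Novelli, and Thibon]{AFNT15}
J.-C. Aval, V.~F\'eray, J.-C. Novelli, and J.-Y. Thibon.
Quasi-symmetric functions as polynomial functions on Young diagrams.
\emph{J. Algebraic Combin.}, 41:669--706, 2015. arXiv:1312.2727.

\bibitem[Boedihardjo et~al.(2014)Boedihardjo, Ni, and Qian]{BNQ14}
H.~Boedihardjo, H.~Ni, and Z.~Qian.
Uniqueness of signature for simple curves.
\emph{J. Funct. Anal.}, 267:1778--1806, 2014. arXiv:1304.0755.

\bibitem[Chen(1957)]{Chen57}
K.-T. Chen.
Integration of paths, geometric invariants and a generalized Baker--Hausdorff
formula. \emph{Ann. of Math. (2)}, 65:163--178, 1957.

\bibitem[Do\l\k{e}ga and \'Sniady(2011)]{DS11}
M.~Do\l\k{e}ga and P.~\'Sniady.
Polynomial functions on Young diagrams arising from bipartite graphs.
In \emph{FPSAC 2011}, DMTCS Proc. AO, pages 257--268, 2011. arXiv:1105.2703.

\bibitem[Do\l\k{e}ga et~al.(2010)Do\l\k{e}ga, F\'eray, and \'Sniady]{DFS10}
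M.~Do\l\k{e}ga, V.~F\'eray, and P.~\'Sniady.
Explicit combinatorial interpretation of Kerov character polynomials as numbers
of permutation factorizations.
\emph{Adv. Math.}, 225:81--120, 2010. arXiv:0810.3209.

\bibitem[F\'eray(2015)]{Feray15}
V.~F\'eray.
Cyclic inclusion-exclusion.
\emph{SIAM J. Discrete Math.}, 29:2284--2311, 2015. arXiv:1410.1772.

\bibitem[F\'eray and \'Sniady(2011a)]{FS11a}
V.~F\'eray and P.~\'Sniady.
Asymptotics of characters of symmetric groups related to Stanley character
formula. \emph{Ann. of Math. (2)}, 173:887--906, 2011.

\bibitem[F\'eray and \'Sniady(2011b)]{FS11b}
V.~F\'eray and P.~\'Sniady.
Zonal polynomials via Stanley's coordinates and free cumulants.
\emph{J. Algebra}, 334:338--373, 2011. arXiv:1005.0316.

\bibitem[Kerov and Olshanski(1994)]{KO94}
S.~Kerov and G.~Olshanski.
Polynomial functions on the set of Young diagrams.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 319:121--126, 1994.

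\bibitem[Stanley(1986)]{Stanley86}
R.~P. Stanley.
Two poset polytopes.
\emph{Discrete Comput. Geom.}, 1:9--23, 1986.

\end{thebibliography}

\end{document}
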